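\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\dr}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\ua}{\underline a}
\newcommand{\oa}{\overline a}
\newcommand{\Proof}{\medskip\noindent{\sl Proof}. \ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Global reconstruction of a bounded absorption coefficient by an acousto-optic process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonlinear acousto-optic reconstruction problem of Ammari, Garnier, Nguyen and Seppecher for an absorption coefficient that is only bounded and measurable. We prove that the acousto-optic data of one illumination, together with finitely many measurements of the outgoing light on an arbitrarily small part of the boundary, determine the coefficient with a two-sided Lipschitz estimate in $L^2$. We give an iteration that converges geometrically from every initial guess. No smallness, smoothness or inclusion structure is assumed. We then ask whether the boundary measurements can be dropped. They can when the contrast is at most two. In general they cannot, and in three dimensions no fixed finite number of them suffices for all classes of coefficients.
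\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35B30, 44A12.}

\section{Introduction}

Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a bounded smooth domain with outward normal $\nu$. We use the standard Sobolev spaces and write $\|\cdot\|$ for the $L^2$ norm. In a diffusive medium with absorption coefficient $a\ge0$, the optical energy density $\Phi=\Phi[a]$ solves
\begin{equation}\label{opt}
\left\{\begin{aligned}
-\Delta\Phi+a\Phi&=0&&\text{in }\Om,\\
l\dr_\nu\Phi+\Phi&=g&&\text{on }\dr\Om.
\end{aligned}\right.
\end{equation}
Here $l\ge0$ is the extrapolation length. The illumination $g\in H^{1/2}(\dr\Om)$ is fixed, nonnegative and not identically zero.

The outgoing light $\dr_\nu\Phi$ alone gives a poor image of $a$. In the acousto-optic process of \cite{ABGNS,ABGS}, short spherical acoustic waves displace the medium while the light is measured. As the width $\eta$ of the wavefront tends to zero, the resulting cross-correlations $M_\eta$ give access to the distribution $\Div(\Phi^2\nabla a)$. The difficulty is to recover $a$ from this quantity, since $\Phi$ depends on $a$.

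Smooth coefficients were treated in \cite{ABGNS}. Ammari, Garnier, Nguyen and Seppecher \cite{AGNS} considered coefficients made of disjoint smooth inclusions that satisfy a geometric condition relative to the wavefronts. They obtain a piecewise constant initial guess from $\dr_\nu\Phi$ on $\dr\Om$. Their main theorem is the convergence of a Landweber iteration, in $H^1$ of the inclusions, when $\nabla a$ is small in $L^4$ on each inclusion. Ammari, Nguyen and Seppecher \cite{ANS} reached the class $SBV^\infty$ of functions of bounded variation. They linearize $M_\eta$ with an error $O(\eta^{(d-1)/(2d)})$ and recover $a$ from the internal data by a fixed point argument. A different acousto-optic model, with pointwise internal data, is studied in \cite{BM,BS,Ch}. In particular, \cite{BM} uses Cauchy data and Holmgren's theorem to obtain local inversion.

The purpose of this paper is to solve the problem of \cite{AGNS} with no smallness and no regularity, and to find out which data are needed. Fix constants $0\le\ua\le a_0\le\oa$ and a smooth open set $D\Subset\Om$ such that $\Om\setminus\overline D$ is connected. If $\dr\Om$ is connected, this last condition can be met by enlarging $D$.

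\begin{de}
The class $\A$ consists of all $a\in L^\infty(\Om)$ such that $\ua\le a\le\oa$ in $\Om$ and $a=a_0$ in $\Om\setminus D$.
\end{de}

Fix also a nonempty open set $\Gamma\subset\dr\Om$ and a sequence $(g_j)$ whose span is dense in $L^2(\Gamma)$. With $\Phi_0=\Phi[a_0]$, the boundary measurements are the numbers
\begin{equation}\label{J}
J_j[a]=\int_\Gamma g_j\,\dr_\nu(\Phi[a]-\Phi_0)\,d\sigma .
\end{equation}

Our results are as follows. Theorem \ref{thlimit} shows that $M_\eta$ converges to ideal data $M[a]$ for every $a\in\A$. The convergence holds in a Hilbert space $X$, which is an $L^2$ space when $d=3$, and its rate is $\eta^{1/2}$ if $a$ has bounded variation. Our main result, Theorem \ref{main}, provides $N$ and $C$ such that
\begin{equation}\label{bilip}
C^{-1}\|a_1-a_2\|\le\|M[a_1]-M[a_2]\|_X+\sum_{j=1}^N\big|J_j[a_1]-J_j[a_2]\big|\le C\|a_1-a_2\|
\end{equation}
for all $a_1,a_2\in\A$. It also gives an iteration that converges in $L^2$ at the rate $2^{-n}$ from every initial guess and is stable under noise. If $g$ is supported in $\Gamma$, all the light is injected and measured on $\Gamma$. This answers the question on partial data raised at the end of \cite{AGNS}.

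One would like to have $N=0$ in (\ref{bilip}). Theorem \ref{thcontrast} proves this whenever $\oa\le2\ua$, for every domain and every illumination. Theorem \ref{thcounter} disproves it in general, already for piecewise smooth coefficients. Hence every inversion based on the internal data alone must restrict the coefficient. The same theorem shows, for $d=3$, that $N$ cannot be chosen independently of the class $\A$.

Several ideas come from elsewhere. Turning a Carleman estimate into a globally convergent iteration is the method of \cite{BBE,Ng}. The reduction to finitely many measurements by compactness is in the spirit of \cite{AS,Ha}. The identity behind Theorem \ref{thcontrast} is a relative of the monotonicity of the quantum drift-diffusion operator \cite{Fi,JP}, which is $\Div(\Phi^2\nabla a)$ with $a=\Delta\Phi/\Phi$.

\section{Preliminaries}

\subsection{The forward problem}

Constants $C$ depend only on the fixed objects above and on the acoustic set-up of Section \ref{secdata}. Fix a smooth open set $D'$ with $D\Subset D'\Subset\Om$. Functions on $D$ are extended by zero. For $s\in L^2(D)$, let $Gs\in H^2(\Om)$ be the solution of
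\[
(\Delta-a_0)Gs=s\ \text{ in }\Om,\qquad l\dr_\nu Gs+Gs=0\ \text{ on }\dr\Om,
\]
and set $\ell_j(s)=\int_\Gamma g_j\dr_\nu Gs\,d\sigma$. To $a\in\A$ we associate
\[
b=a-a_0,\qquad s=b\,\Phi[a].
\]
Then $\Phi[a]=\Phi_0+Gs$ and $J_j[a]=\ell_j(s)$. We will use $s$ as the unknown.

\begin{lemm}\label{lembasic}
There are $0<\lambda\le\Lambda$ such that, for all $a\in\A$,
\[
\lambda\le\Phi\le\Lambda\ \text{ and }\ |\nabla\Phi|\le\Lambda\ \text{ in }D',\qquad\|\Phi\|_{H^2(D')}\le\Lambda .
\]
Moreover, $C^{-1}\|a_1-a_2\|\le\|s_1-s_2\|\le C\|a_1-a_2\|$ for $a_1,a_2\in\A$.
\end{lemm}

\Proof The comparison principle gives $0\le\Phi[\oa]\le\Phi\le\Phi[0]$, and $\Phi[\oa]>0$ in $\Om$ by the strong maximum principle. Interior $W^{2,p}$ estimates with $p>d$ give the bounds on the derivatives. Next,
\[
s_1-s_2=(a_1-a_2)\Phi_1+b_2(\Phi_1-\Phi_2).
\]
We have $\|\Phi_1-\Phi_2\|\le C\|s_1-s_2\|$ because $G$ is bounded. We also have $\|\Phi_1-\Phi_2\|\le C\|a_1-a_2\|$, because $(\Delta-a_2)(\Phi_1-\Phi_2)=(a_1-a_2)\Phi_1$. The two inequalities follow.\qed

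\subsection{Estimates with a Gaussian weight}

For $\tau>0$, write $\|u\|_{\pm\tau}^2=\int|u|^2e^{\pm\tau|x|^2}dx$, the integral being taken over the set on which $u$ is considered. The first bound below is known, see \cite{DLP}. We also need the second.

\begin{lemm}\label{lemQ}
There is a linear operator $Q$ on $L^2(\R^d,e^{-\tau|x|^2}dx)$ such that $\Delta Q\phi=\phi$ and
\[
\|Q\phi\|_{-\tau}\le\frac1{4\tau}\|\phi\|_{-\tau},\qquad\|\nabla Q\phi\|_{-\tau}\le\frac1{2\sqrt\tau}\|\phi\|_{-\tau}.
\]
Consequently, every compactly supported $\ph\in H^2(\R^d)$ satisfies
\begin{equation}\label{carl}
\|\ph\|_\tau\le\frac1{4\tau}\|\Delta\ph\|_\tau,\qquad\|\dr_j\ph\|_\tau\le\frac1{2\sqrt\tau}\|\Delta\ph\|_\tau .
\end{equation}
\end{lemm}

\Proof The weighted space is the orthogonal sum of the spaces $\mathcal H_n$ spanned by the Hermite polynomials of total degree $n$. The operator $\dr_j$ maps $\mathcal H_n$ into $\mathcal H_{n-1}$, and its adjoint $\dr_j^*=2\tau x_j-\dr_j$ maps $\mathcal H_n$ into $\mathcal H_{n+1}$. We have $[\dr_j,\dr_k^*]=2\tau\delta_{jk}$, and $\sum_j\dr_j^*\dr_j=2\tau n$ on $\mathcal H_n$. Hence
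\[
\Delta\Delta^*=\Delta^*\Delta+8\tau^2(2n+d)\quad\text{on }\mathcal H_n .
\]
Define $Q=\Delta^*(\Delta\Delta^*)^{-1}:\mathcal H_n\to\mathcal H_{n+2}$. For $\phi\in\mathcal H_n$,
\[
\|Q\phi\|_{-\tau}^2\le\frac{\|\phi\|^2_{-\tau}}{8\tau^2(2n+d)},\qquad\|\nabla Q\phi\|_{-\tau}^2=2\tau(n+2)\|Q\phi\|^2_{-\tau}.
\]
Since $d\ge2$, the stated bounds hold on each $\mathcal H_n$, and by orthogonality on the whole space. Finally, (\ref{carl}) follows by duality from $\int\ph\phi=\int\Delta\ph\,Q\phi$ and $\int\dr_j\ph\,\phi=-\int\Delta\ph\,\dr_jQ\phi$.\qed

The operator $G$ need not be small in these norms. It becomes small after a correction that involves only the boundary measurements.

\begin{lemm}\label{lemGN}
For $\tau\ge\max(1,a_0)$ there are $N$ and $e_1,\dots,e_N\in H^2(\Om)$ such that $G_Ns=Gs-\sum_{j\le N}\ell_j(s)e_j$ satisfies
\[
\|G_Ns\|_\tau^2+\|\nabla G_Ns\|_\tau^2\le9\tau^{-1}\|s\|_\tau^2\qquad\text{for all }s\in L^2(D),
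\]
where the norms are taken over $D$.
\end{lemm}

\Proof Suppose first that $\ell_j(s)=0$ for all $j$. Then $\ph=Gs$ has zero Cauchy data on $\Gamma$. By unique continuation for $\Delta-a_0$, it vanishes in the connected set $\Om\setminus\overline D$. So (\ref{carl}) applies to its extension by zero. From $\Delta\ph=s+a_0\ph$ we get $\|\Delta\ph\|_\tau\le2\|s\|_\tau$, and then $\|\ph\|_\tau^2+\|\nabla\ph\|_\tau^2\le4\tau^{-1}\|s\|_\tau^2$.

Equip $L^2(D)$ and $H^1(D)$ with the weighted norms. Let $\mathcal P_N$ and $\mathcal P$ be the orthogonal projections onto $\bigcap_{j\le N}\ker\ell_j$ and $\bigcap_j\ker\ell_j$. We have shown that $\|G\mathcal P\|\le2\tau^{-1/2}$. Now $\mathcal P_N\to\mathcal P$ strongly and $G:L^2(D)\to H^1(D)$ is compact, so $\mathcal P_NG^*\to\mathcal PG^*$ in operator norm. Choose $N$ with $\|G\mathcal P_N\|\le3\tau^{-1/2}$. The operator $G(I-\mathcal P_N)$ vanishes on $\bigcap_{j\le N}\ker\ell_j$, so it has the form $\sum_{j\le N}\ell_j(\cdot)e_j$. Thus $G_N=G\mathcal P_N$.\qed

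\section{The measurements}\label{secdata}

We recall the process of \cite{AGNS}. The acoustic sources $y$ lie on the sphere $S_\mu=\{|y|=\mu\}$, which encloses $\overline\Om$. Let $r_0=\mathrm{dist}(S_\mu,\Om)$ and $R=2\mu$. The wave of radius $r\in[r_0,R]$ moves $x$ to $P(x)=x+v(x)$, where
\[
v(x)=\eta\,\frac{r_0}{r}\,w\Big(\frac{r-|x-y|}{\eta}\Big)\frac{x-y}{|x-y|}.
\]
The profile $w$ is smooth and supported in $[-1,1]$, with $c:=r_0\int w\ne0$. As in \cite{ANS}, we make $P$ invertible by a bound on the slope, namely $w'<1$. We take $\eta\le\eta_0$, where $4\eta_0<\min(r_0,\mathrm{dist}(D,\dr D'))$.

The displaced medium has coefficient $a_P=a_0+b\circ P^{-1}$ and energy density $\Phi_P=\Phi[a_P]$. The measured cross-correlation is
\begin{equation}\label{Meta}
M_\eta(y,r)=\frac1{\eta^2}\int_{\dr\Om}g\,\dr_\nu(\Phi_P-\Phi)\,d\sigma=\frac1{\eta^2}\int_\Om(a_P-a)\Phi\Phi_P\,dx,
\end{equation}
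the second equality being Green's formula. This function is continuous and vanishes for $r$ near $r_0$ and $R$. We extend it by zero to $r\in\R$. The data space is
\[
X=\big\{M\in L^2(S_\mu;H^{(d-3)/2}(\R)):\ \mathrm{supp}\,M\subset S_\mu\times[r_0,R]\big\}.
\]

\section{The ideal measurements and their inversion}

For $a\in\A$, the distribution $f[a]=\Div(\Phi^2\nabla a)$ is defined by
\begin{equation}\label{f}
\langle f[a],\theta\rangle=\int_Db\,\Div(\Phi^2\nabla\theta)\,dx=\int_Ds\,(\Phi\Delta\theta+2\nabla\Phi\cdot\nabla\theta)\,dx .
\end{equation}
It is denoted by $\Delta\psi$ in \cite{AGNS}. For $z\in L^2(\Om)$ and $F\in L^2(\Om)^d$, define a distribution in $r$ by
\[
\langle\M(z,F)(y,\cdot),\phi\rangle=c\int_\Om(z\Delta\theta+F\cdot\nabla\theta)\,dx,\qquad\theta(x)=\int_{r_0}^{|x-y|}\phi(r)\frac{dr}r .
\]
The \emph{ideal measurements} are $M[a]=\M(s\Phi,2s\nabla\Phi)$. They depend only on $f[a]$.

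The next proposition is a form of the known stability of spherical means with centers on a sphere \cite{FHR,FPR,Pa}. Appendix \ref{appA} contains a direct proof, with a formula for $\mathcal I$.

\begin{prop}\label{propradon}
\begin{enumerate}
\item[(i)] The operator $\M:L^2(\Om)\times L^2(\Om)^d\to X$ is bounded, and $F\mapsto\M(0,F)$ is bounded into $L^2(S_\mu;H^{(d-1)/2}(\R))$.
\item[(ii)] There is a bounded bilinear form $\mathcal I$ on $X\times H^2_0(\Om)$ such that
\[
\mathcal I(\M(z,F),\theta)=\int_\Om(z\Delta\theta+F\cdot\nabla\theta)\,dx .
\]
\end{enumerate}
\end{prop}

For $a\in\A$, let
\[
\omega(\eta)=\eta+\sup_{|e|\le\eta}\|b(\cdot+e)-b\|_{L^2(\R^d)} .
\]
This always tends to $0$ with $\eta$. It is $O(\eta^{1/2})$ if $a$ has bounded variation and $O(\eta)$ if $a\in H^1(\Om)$. The following theorem is proved in Appendix \ref{appB}.

\begin{theo}\label{thlimit}
For all $a\in\A$ and $\eta\le\eta_0$, we have $\|M_\eta-M[a]\|_X\le C\omega(\eta)$.
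\end{theo}

\section{A globally convergent reconstruction algorithm}

\subsection{An equation for the unknown}

With $\lambda,\Lambda$ as in Lemma \ref{lembasic}, set
\begin{equation}\label{tau}
\Theta=\oa\Lambda^2/\lambda,\qquad\tau=\max\big(1,\ a_0,\ 4(\Lambda+6\Theta)^2/\lambda^2\big).
\end{equation}
Let $Q$, $N$, $e_j$ and $G_N$ correspond to this $\tau$. Fix $\chi\in C_c^\infty(D')$ equal to $1$ near $\overline D$. Define $\mathcal B:X\to L^2(D)$ and $\mathcal K:L^2(D)^d\to L^2(D)$ by
\[
\int_D(\mathcal BM)\,\phi=\mathcal I(M,\chi Q\phi),\qquad\int_D(\mathcal KF)\,\phi=\int_DF\cdot\nabla Q\phi,\qquad\phi\in L^2(D).
\]
Interior regularity gives $\|\chi Q\phi\|_{H^2}\le C\|\phi\|$, so $\mathcal B$ is bounded. Lemma \ref{lemQ} gives
\begin{equation}\label{K}
\|\mathcal KF\|_\tau\le\tfrac12\tau^{-1/2}\|F\|_\tau .
\end{equation}
Since $\Delta Q\phi=\phi$, Proposition \ref{propradon} shows that $\mathcal B\M(z,F)=z+\mathcal KF$ when $z$ and $F$ vanish outside $D$. Therefore every $a\in\A$ satisfies
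\begin{equation}\label{system}
\Phi=\Phi_0+G_Ns+\sum_{j\le N}J_j[a]\,e_j,\qquad s\Phi=\mathcal BM[a]-2\mathcal K(s\nabla\Phi)\qquad\text{in }D.
\end{equation}
On the right-hand sides, the unknowns appear only under the small operators $G_N$ and $\mathcal K$.

\subsection{The iteration}

Let $\Pi_E$ denote the pointwise projection onto a closed convex set $E$ of $\R$ or $\R^d$. It is $1$-Lipschitz. Let $\mathcal S=\{s\in L^2(D):|s|\le\Theta\}$. Given any data $(\widetilde M,\widetilde J)\in X\times\R^N$ and $s\in\mathcal S$, set
\begin{gather*}
U=\Phi_0+G_Ns+\sum_{j\le N}\widetilde J_je_j,\qquad u=\Pi_{[\lambda,\Lambda]}U,\qquad V=\Pi_{\{|p|\le\Lambda\}}\nabla U,\\
\mathcal Ts=\frac1u\,\Pi_{[-\lambda\Theta,\lambda\Theta]}\big(\mathcal B\widetilde M-2\mathcal K(sV)\big).
\end{gather*}
Then $\mathcal T$ maps $\mathcal S$ into itself. Starting from any $s^{(0)}\in\mathcal S$, define
\begin{equation}\label{iter}
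s^{(n+1)}=\mathcal Ts^{(n)},\qquad a^{(n)}=\Pi_{[\ua,\oa]}\big(a_0+s^{(n)}/u^{(n)}\big)\ \text{ in }D,
\end{equation}
where $u^{(n)}$ is the function $u$ associated with $s^{(n)}$. We put $a^{(n)}=a_0$ outside $D$.

\begin{theo}\label{main}
For every $a_*\in\A$, all data $(\widetilde M,\widetilde J)$ and every $s^{(0)}\in\mathcal S$, the sequence (\ref{iter}) converges in $L^2(\Om)$ and
\begin{equation}\label{conv}
\|a^{(n)}-a_*\|\le C\Big(2^{-n}+\|\widetilde M-M[a_*]\|_X+\sum_{j\le N}|\widetilde J_j-J_j[a_*]|\Big).
\end{equation}
Moreover, (\ref{bilip}) holds for all $a_1,a_2\in\A$.
\end{theo}

\Proof Let $s,s'\in\mathcal S$ and $\delta=\|s-s'\|_\tau$. By Lemma \ref{lemGN}, both $\|u-u'\|_\tau$ and $\|V-V'\|_\tau$ are at most $3\tau^{-1/2}\delta$. Hence $\|sV-s'V'\|_\tau\le(\Lambda+3\Theta)\delta$. By (\ref{K}) and (\ref{tau}),
\[
\|\mathcal Ts-\mathcal Ts'\|_\tau\le\frac{\Lambda+3\Theta}{\lambda\sqrt\tau}\,\delta+\frac\Theta\lambda\|u-u'\|_\tau\le\frac{\Lambda+6\Theta}{\lambda\sqrt\tau}\,\delta\le\frac\delta2 .
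\]
So $\mathcal T$ is a contraction, and both $s^{(n)}$ and $a^{(n)}$ converge.

Let $s_*\in\mathcal S$ correspond to $a_*$, and let $\e$ be the sum of the data errors in (\ref{conv}). For exact data, (\ref{system}) and Lemma \ref{lembasic} show that no projection is active at $s_*$, and that $\mathcal Ts_*=s_*$. In general, $U$ changes by $O(\e)$ in $H^1(D)$ and $\mathcal B\widetilde M$ changes by $O(\e)$ in $L^2(D)$. So $\|\mathcal Ts_*-s_*\|_\tau\le C\e$, and
\[
\|s^{(n)}-s_*\|_\tau\le2^{-n}\|s^{(0)}-s_*\|_\tau+2C\e .
\]
Also $\|u^{(n)}-\Phi[a_*]\|_\tau\le3\|s^{(n)}-s_*\|_\tau+C\e$. The weighted and unweighted norms on $D$ are equivalent, and $u^{(n)}\ge\lambda$. This proves (\ref{conv}).

For the first inequality in (\ref{bilip}), take $a_*=a_1$, use the exact data of $a_2$, and start from $s^{(0)}=s_2$. Then $a^{(n)}=a_2$ for all $n$, and we let $n\to\infty$. The second inequality follows from Proposition \ref{propradon}(i), Lemma \ref{lembasic} and the boundedness of $G$.\qed

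Together with Theorem \ref{thlimit}, this applies to the physical measurements.

\begin{cor}
If (\ref{iter}) is run with $M_\eta$ and $J_1[a_*],\dots,J_N[a_*]$, then $\|a^{(n)}-a_*\|\le C(2^{-n}+\omega(\eta))$.
\end{cor}

\section{Reconstruction without boundary measurements}

By (\ref{f}), $f[a]$ is a quadratic function of $s$. Given $a_1,a_2\in\A$, put
\[
\Phi=\frac{\Phi_1+\Phi_2}2,\qquad a=\frac{a_1\Phi_1+a_2\Phi_2}{\Phi_1+\Phi_2}\in\A,\qquad\ph=\Phi_1-\Phi_2 .
\]
Then $\Phi=\Phi[a]$ and $(s_1+s_2)/2=b\Phi$. Define $h$ by $s_1-s_2=h\Phi+b\ph$. Then
\begin{equation}\label{lin}
(\Delta-a)\ph=h\Phi\ \text{ in }\Om,\qquad l\dr_\nu\ph+\ph=0\ \text{ on }\dr\Om,
\end{equation}
and polarization of (\ref{f}) gives the exact identity
\begin{equation}\label{polar}
\langle f[a_1]-f[a_2],\theta\rangle=\int_D\big(h\,\Div(\Phi^2\nabla\theta)+2b\,\Div(\Phi\ph\nabla\theta)\big)\,dx .
\end{equation}
Both results of this section rest on it.

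\subsection{Stability at moderate contrast}

Let $\lambda_1>0$ be the first eigenvalue of $-\Delta$ in $\Om$ with the condition $l\dr_\nu\ph+\ph=0$.

\begin{theo}\label{thcontrast}
If $\oa<2\ua+\lambda_1$, then $\|a_1-a_2\|\le C\|M[a_1]-M[a_2]\|_X$ for all $a_1,a_2\in\A$.
\end{theo}

\Proof Write $s=s_1-s_2$, so that $\ph=Gs$, and let $\zeta=\ph/\Phi$. Since $H^2(D')$ is an algebra, Lemma \ref{lembasic} gives $\|\zeta\|_{H^2(D')}\le C\|s\|$. By (\ref{lin}), $\Div(\Phi^2\nabla\zeta)=\Phi^2h$. Taking $\theta=\chi\zeta$ in (\ref{polar}) and using $h\Phi=s-b\ph$, we find
\begin{equation}\label{energy}
\langle f[a_1]-f[a_2],\chi\zeta\rangle=\int_D\big(s^2-b^2\ph^2+2b\Phi^2|\nabla\zeta|^2\big)\,dx .
\end{equation}

To bound the last term, we use Picone's argument. Test (\ref{opt}) with $\theta_\e=\ph^2/(\Phi+\e)$, where $\e>0$. As $g\ge0$ and $0\le\Phi\theta_\e\le\ph^2$,
\begin{align*}
\int_\Om\Big|\nabla\ph-\frac{\ph\nabla\Phi}{\Phi+\e}\Big|^2&=\int_\Om\big(|\nabla\ph|^2-\nabla\Phi\cdot\nabla\theta_\e\big)\\
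&\le\int_\Om\big(|\nabla\ph|^2+a\ph^2\big)+\frac1l\int_{\dr\Om}\ph^2=\int_D(b\ph^2-s\ph).
\end{align*}
The boundary term is absent if $l=0$. Letting $\e\to0$ gives $\int_D\Phi^2|\nabla\zeta|^2\le\int_D(b\ph^2-s\ph)$.

Set $b_+=\oa-a_0$, $b_-=a_0-\ua$ and $q=a_0+\lambda_1$. Then $\|\ph\|\le\|s\|/q$, and $b^2+2b_-b\le b_+^2+2b_-b_+$ because $-b_-\le b\le b_+$. So the right-hand side of (\ref{energy}) is at least
\[
\Big(1-\frac{b_+^2+2b_-b_+}{q^2}-\frac{2b_-}q\Big)\|s\|^2=\frac{(q+b_+)(2\ua+\lambda_1-\oa)}{q^2}\,\|s\|^2 .
\]
By Proposition \ref{propradon}(ii), the left-hand side is at most $C\|M[a_1]-M[a_2]\|_X\|s\|$. Lemma \ref{lembasic} concludes the proof.\qed

\subsection{Non-uniqueness at high contrast}

In this subsection $\Om$ is the unit ball, $g=1$ and $a_0>0$. The following proposition is proved in Appendix \ref{appC}.

\begin{prop}\label{propkernel}
Assume either that $m=0$ and $l\ge0$, or that $l>0$ and $m\ge1+1/l$ is an integer. Then there are $\rho\in(0,1)$, a positive radial piecewise constant $a$ equal to $a_0$ for $|x|>\rho$, and functions $H,W$ with the following property. For every spherical harmonic $Y$ of degree $m$, the functions $h=H(|x|)Y(x/|x|)$ and $\ph=W(|x|)Y(x/|x|)$ are bounded and piecewise smooth, they satisfy (\ref{lin}), and they make the right-hand side of (\ref{polar}) vanish for all $\theta$. Moreover, $H=0$ on $(\rho,1)$ and $W'(1)\ne0$. If $m=0$, then $\rho$ can be taken arbitrarily small.
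\end{prop}

\begin{theo}\label{thcounter}
\begin{enumerate}
\item[(i)] Let $l\ge0$, and let $D\Subset\Om$ be any ball centered at $0$. For suitable $0<\ua<\oa$, there are distinct piecewise smooth $a_\pm\in\A$ with $M[a_+]=M[a_-]$.
\item[(ii)] Let $l>0$ and let $m\ge1+1/l$ be an integer. There is a class $\A$, with $\ua>0$, in which for every spherical harmonic $Y\ne0$ of degree $m$ one can find piecewise smooth $a_\pm$ such that $M[a_+]=M[a_-]$ and $\dr_\nu(\Phi_+-\Phi_-)$ is a nonzero multiple of $Y$.
\item[(iii)] Let $l>0$ and $d=3$. For every $N$ there is a class $\A$ on which $M[a]$ and $N$ linear measurements of $\dr_\nu\Phi$, however chosen, fail to determine $a$.
\end{enumerate}
\end{theo}

\Proof Take $a,h,\ph$ from Proposition \ref{propkernel}, let $\Phi=\Phi[a]$, and set
\[
\Phi_\pm=\Phi\pm\e\ph,\qquad a_\pm=a\pm\e h\Phi/\Phi_\pm .
\]
For small $\e>0$ we have $\Phi_\pm>0$ and $\frac12\min a\le a_\pm\le2\max a$. Also $a_\pm=a_0$ for $|x|>\rho$, and $\Phi_\pm=\Phi[a_\pm]$ by (\ref{lin}). For the pair $(a_+,a_-)$, identity (\ref{polar}) involves $a$, $\Phi$, $2\e\ph$ and $2\e h$. Hence $f[a_+]=f[a_-]$, and so $M[a_+]=M[a_-]$. On the other hand, $\dr_\nu(\Phi_+-\Phi_-)=2\e W'(1)Y\ne0$. This proves (i) and (ii).

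For $d=3$, the harmonics of degree $m$ form a space of dimension $2m+1$. If $2m+1>N$, any $N$ linear functionals have a common nonzero null vector in this space. This proves (iii).\qed

\begin{rem}\rm
In the plane, one constant inclusion already gives an example for (i), in the class of \cite{AGNS}. Let $a=\alpha$ for $|x|<\rho$ and $a=a_0$ elsewhere. Then $f[a]$ depends only on the number $(\alpha-a_0)\Phi(\rho)^2$. The exterior problem gives $\rho\Phi'(\rho)+\kappa\Phi(\rho)=p$, where $p>0$ and $\kappa$ do not depend on $\alpha$, and $\kappa\to0$ as $\rho\to0$ (see Appendix \ref{appC}). With $t=\rho\sqrt\alpha$, the interior problem gives $\rho\Phi'(\rho)/\Phi(\rho)=tI_1(t)/I_0(t)=t-\frac12+o(1)$. Thus
\[
(\alpha-a_0)\Phi(\rho)^2=\frac{p^2}{\rho^2}\Big(1+\frac{1-2\kappa+o(1)}t\Big)\quad\text{as }\alpha\to\infty .
\]
If $\kappa<1/2$, this function of $\alpha$ vanishes at $a_0$ and approaches its positive limit from above. So it is not injective.
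\end{rem}

\section{Concluding remarks}

One illumination and finitely many boundary measurements determine every coefficient of $\A$, with Lipschitz stability and by a globally convergent iteration. The boundary measurements are superfluous at moderate contrast and necessary in general.

Some quantitative questions remain open. The number $N$ comes from a compactness argument, and our constants grow at least exponentially with the parameter $\tau$ in (\ref{tau}). We do not know whether the factor $2$ in Theorem \ref{thcontrast} is optimal. The counterexamples are built in a ball with constant illumination. In Theorem \ref{thcounter}(iii), both $D$ and the bounds on $a$ vary with $N$, and we do not know whether $N$ can be bounded independently of $\oa$ when $D$ is fixed.

\appendix

\section{Proof of Proposition \ref{propradon}}\label{appA}

For $y\in S_\mu$ and $t\in\R$, let $\mathcal Fh(y,t)=\int h(x)e^{it|x-y|^2}dx$. We write $\iint$ for integration over $S_\mu\times\R$, and $\langle t\rangle=(1+t^2)^{1/2}$. We first prove a trace identity of the type found in \cite{FHR,FPR}: for $h_1,h_2\in C_c^\infty(\Om)$,
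\begin{equation}\label{iso}
\iint|t|^{d-1}\,\mathcal Fh_1\,\overline{\mathcal Fh_2}=2\mu\pi^d\int\frac{h_1\overline{h_2}}{\mu^2-|x|^2}\,dx .
\end{equation}
Let $\mathcal W(p,\xi)=\int h_1(p+e/2)\overline{h_2(p-e/2)}e^{-i\xi\cdot e}de$. It decays rapidly in $\xi$ and has compact support in $|p|<\mu$. We have
\[
\mathcal Fh_1\,\overline{\mathcal Fh_2}=\int\mathcal W\big(p,2t(y-p)\big)\,dp .
\]
For fixed $p$, the map $(y,t)\mapsto\xi=2t(y-p)$ has Jacobian $2^d|t|^{d-1}(y-p)\cdot y/\mu$. Each $\xi\ne0$ has two preimages, given by the endpoints $y_\pm$ of the chord through $p$ parallel to $\xi$. With $d_\pm=|y_\pm-p|$, we have $(y_\pm-p)\cdot y_\pm=d_\pm(d_++d_-)/2$ and $d_+d_-=\mu^2-|p|^2$. Therefore
\[
\sum_\pm\frac\mu{(y_\pm-p)\cdot y_\pm}=\frac{2\mu}{\mu^2-|p|^2}.
\]
Since $\int\mathcal W\,d\xi=(2\pi)^dh_1(p)\overline{h_2(p)}$, identity (\ref{iso}) follows.

Let $A(x,y)$ be smooth near $\overline\Om\times S_\mu$. Cutting it off in $x$ and expanding in a Fourier series, we can write $A=\sum_kA_k(y)e^{i\xi_k\cdot x}$ on $\Om\times S_\mu$, with $\sum_k\sup|A_k|<\infty$. Use (\ref{iso}) for $|t|\ge1$ and the trivial bound for $|t|\le1$. This gives
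\begin{equation}\label{amp}
\iint\langle t\rangle^{d-1}\Big|\int_\Om A(x,y)h(x)e^{it|x-y|^2}dx\Big|^2\le C_A\|h\|^2,\qquad h\in L^2(\Om).
\end{equation}

For $M$ supported in $r_0\le r\le R$, let $\widehat M(y,t)=\langle M(y,\cdot),2r^2e^{itr^2}\rangle$. This is the Fourier transform of $rM$ in the variable $r^2$. Hence $\iint\langle t\rangle^{2\sigma}|\widehat M|^2$ is equivalent to the squared norm of $M$ in $L^2(S_\mu;H^\sigma(\R))$. For $M=\M(z,F)$, the definition gives
\[
\widehat M(y,t)=c\int_\Om\big[(2d+4it|x-y|^2)z+2(x-y)\cdot F\big]e^{it|x-y|^2}dx,
\]
and (i) follows from (\ref{amp}).

For (ii), define
\[
\mathcal I(M,\theta)=\frac1{2\mu\pi^dc}\iint it\,|t|^{d-1}\,\widehat M\;\overline{\mathcal F[(\mu^2-|x|^2)\theta]} .
\]
It is real for real $M$ and $\theta$, by the symmetry $t\mapsto-t$. Integrate by parts twice, using
\[
2it\,e^{it|x-y|^2}=\frac{x-y}{|x-y|^2}\cdot\nabla_xe^{it|x-y|^2}.
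\]
By (\ref{amp}), we obtain $\iint\langle t\rangle^{d+3}|\mathcal F\theta|^2\le C\|\theta\|_{H^2}^2$ for $\theta\in H_0^2(\Om)$. Since $|t|^d\le\langle t\rangle^{(d-3)/2}\langle t\rangle^{(d+3)/2}$, the form $\mathcal I$ is bounded. If $z,F,\theta$ are smooth with compact support in $\Om$ and $M=\M(z,F)$, then $it\widehat M=c\,\mathcal F(\Delta z-\Div F)$, and (\ref{iso}) gives the identity in (ii). The general case follows by density.\qed

\section{Proof of Theorem \ref{thlimit}}\label{appB}

Write $\omega=\omega(\eta)$, and let $b_\eta$ be a standard mollification of $b$ at scale $\eta$. Then $\|b-b_\eta\|\le\omega$ and $\|\nabla b_\eta\|\le C\omega/\eta$.

Fix $(y,r)$ and use polar coordinates $x=y+\rho\xi$. The map $P$ sends $\rho$ to $\rho+\delta(\rho)$, where $\delta(\rho)=\eta\frac{r_0}rw(\frac{r-\rho}\eta)$. It preserves each ray and the shell $\Sigma=\{|\rho-r|<\eta\}$, and it is the identity outside $\Sigma$. Moreover $C^{-1}\le1+\delta'\le C$. Set $\beta(\xi)=b_\eta(y+r\xi)$ and
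\[
\mathcal O(y,r)^2=\frac1\eta\int_{S^{d-1}}\int_{r-\eta}^{r+\eta}|b(y+\rho\xi)-\beta(\xi)|^2\,d\rho\,d\xi .
\]
We have $\mathcal O\le C$ and $\mathcal O^2\le C\eta^{-1}\int_\Sigma|b-b_\eta|^2+C\eta\int_\Sigma|\nabla b_\eta|^2$. Integration in $r$ gives
\begin{equation}\label{osc}
\|\mathcal O\|_{L^2(S_\mu\times(r_0,R))}\le C\omega .
\end{equation}

\medskip\noindent{\it Step 1: replacing $\Phi_P$ by $\Phi$.} The function $a_P-a$ is supported in $\Sigma\cap D'$. Since $\beta$ is invariant under $P$, we have $\|a_P-a\|\le C\eta^{1/2}\mathcal O$. Let $\ph=\Phi_P-\Phi$. The trace inequality on the spheres that make up $\Sigma$ gives $\|\ph\|_{L^2(\Sigma\cap D')}\le C\eta^{1/2}\|\ph\|_{H^1(\Om)}$. The energy estimate for $(\Delta-a_P)\ph=(a_P-a)\Phi$ then yields
\[
\|\ph\|_{H^1}^2\le C\Big|\int(a_P-a)\Phi\ph\Big|\le C\eta\,\mathcal O\,\|\ph\|_{H^1}.
\]
Hence $|\int(a_P-a)\Phi\ph|\le C\eta^2\mathcal O^2\le C\eta^2\mathcal O$.

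\medskip\noindent{\it Step 2: linearizing the displacement.} Multiply $\Phi$ by a fixed cutoff that is supported in $D'$ and equals $1$ within distance $3\eta_0$ of $D$. Then $q(\rho)=\rho^{d-1}\Phi^2(y+\rho\xi)$ is uniformly Lipschitz. A change of variables gives
\[
\int(a_P-a)\Phi^2dx=\int_{S^{d-1}}\!\int b\,\big[(q\delta)'+\mathcal E\big]\,d\rho\,d\xi,
\]
where
\[
\mathcal E=q(\rho+\delta)(1+\delta')-q-(q\delta)'=\big(q(\rho+\delta)-q(\rho)\big)(1+\delta')-q'\delta .
\]
The function $\mathcal E$ is supported in $\Sigma$. Its first expression shows that $\int\mathcal E\,d\rho=0$, and its second that $|\mathcal E|\le C\eta$. In the term containing $\mathcal E$ we may thus replace $b$ by $b-\beta$, and this term is at most $C\eta^2\mathcal O$.

Let $M=M[a]$ and $w_\eta=\eta^{-1}w(\cdot/\eta)$. By the definition of $M$, the remaining term divided by $\eta^2$ is
\[
M'_\eta:=\frac1{\eta^2}\int b\,\Div(\Phi^2v)\,dx=\frac1r\Big(\frac{r_0}cw_\eta\Big)*(rM),
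\]
with convolution in $r$. Steps 1 and 2 give $|M_\eta-M_\eta'|\le C\mathcal O$. As $d\le3$, (\ref{osc}) implies $\|M_\eta-M'_\eta\|_X\le C\omega$.

\medskip\noindent{\it Step 3: removing the convolution.} The kernel $\frac{r_0}cw_\eta$ has integral $1$. So convolution with it, minus the identity, has norm $O(1)$ on $H^\sigma(\R)$ and norm $O(\eta)$ from $H^{\sigma+1}(\R)$ to $H^\sigma(\R)$. An integration by parts shows that
\[
M=\M\big((b-b_\eta)\Phi^2,\,0\big)+\M\big(0,\ b\nabla\Phi^2-\nabla(b_\eta\Phi^2)\big).
\]
By Proposition \ref{propradon}(i), the first term is $O(\omega)$ in $X$, and the second is $O(\omega/\eta)$ with one more derivative in $r$. Thus $\|M'_\eta-M\|_X\le C\omega$.\qed

\section{Proof of Proposition \ref{propkernel}}\label{appC}

\noindent{\it Step 1: reduction to two equations.} Let $a$ equal $\alpha_1>0$ for $r=|x|<\rho'$, $\alpha_2>0$ for $\rho'<r<\rho$, and $a_0$ for $r>\rho$. Put
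\[
L=m(m+d-2),\qquad\mathcal L=\dr_r^2+\frac{d-1}r\dr_r-\frac L{r^2},\qquad U=\Phi H,\qquad K=\Phi^2H' .
\]
Integrating (\ref{polar}) by parts in each layer, we see that it suffices to have:
\begin{enumerate}
\item[(a)] $(\mathcal L-a)W=U$ and $(\mathcal L-a)U=0$ in each layer;
\item[(b)] $W$, $W'$, $H+2aW/\Phi$ and $K$ are continuous at $\rho'$ and $\rho$;
\item[(c)] $H=0$ for $r>\rho$, $\ lW'(1)+W(1)=0$, and $W(\rho)=1$;
\item[(d)] $WY$ and $UY$ are smooth at the origin.
\end{enumerate}
The second equation in (a) is equivalent to
\begin{equation}\label{Keq}
(r^{d-1}K)'=Lr^{d-3}\Phi U .
\end{equation}
These conditions are unchanged if $\Phi$ is multiplied by a constant and $H$ is divided by it. So we normalize $\Phi'(\rho)=1$.

Let $W_e$ solve $(\mathcal L-a_0)W_e=0$ with $W_e(1)=l$ and $W_e'(1)=-1$. It is positive and decreasing on $(0,1)$, hence singular at $0$. For $r>\rho$ we have $W=W_e/W_e(\rho)$, so $W'(1)\ne0$. The continuous function $\kappa(\rho)=-\rho W_e'(\rho)/W_e(\rho)$ satisfies
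\[
\kappa(0^+)=m+d-2,\qquad\kappa(1^-)=1/l\quad\text{if }l>0 .
\]
Conditions (a)--(c) now determine $W$ and $H$ by integration inwards.

Let $Z$ be the regular solution of $(\mathcal L-\alpha_1)Z=0$ with $Z(\rho')=1$. By the Wronskian identity, (d) holds if and only if the two quantities
\[
A=K+\Big(\frac{\Phi'}\Phi-Z'\Big)\Phi^2H,\qquad B=\Phi(W'-Z'W)-\Phi^2H\int_0^{\rho'}\Big(\frac r{\rho'}\Big)^{d-1}Z^2dr,
\]
evaluated at $\rho'$ from the inside, vanish.

\medskip\noindent{\it Step 2: a thin absorbing shell.} Take $\alpha_1=1/k$, $\alpha_2=k^2$ and $\rho'=\rho-T/k$, and let $k\to\infty$. All limits below are locally uniform in $(\rho,T)\in(0,1)\times(0,\infty)$. Put $\gamma=\gamma(T)=2T/\sinh2T$.

In the inner ball, $\Phi'/\Phi=O(1/k)$ and $Z\to(r/\rho)^m$. In the shell we use the variable $\sigma=k(r-\rho')\in[0,T]$. At the outer edge of the shell, (b) and (c) give $U=-2(k^2-a_0)$, $U'/U=\Phi'/\Phi$, $W=1$ and $W'=-\kappa/\rho$. Continuous dependence for the rescaled equations gives, in $C^1([0,T])$,
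\[
k\Phi\to\frac{\cosh\sigma}{\sinh T},\qquad\frac U{k^2}\to-\frac{2\cosh\sigma}{\cosh T},\qquad W\to\frac{\cosh\sigma+(T-\sigma)\sinh\sigma}{\cosh T}.
\]
The last limit solves $W_{\sigma\sigma}=W-2\cosh\sigma/\cosh T$ and has derivative $(T-\sigma)\cosh\sigma/\cosh T$. From these limits and (\ref{Keq}), $K$ is bounded in the shell, and at $r=\rho'$
\begin{equation}\label{lim1}
\Phi W\to0,\qquad\Phi W'\to\gamma,\qquad K\to L(1+\gamma)/\rho^2 .
\end{equation}
Moreover,
\begin{equation}\label{lim2}
\int_{\rho'}^\rho\Phi'W'\,dr\to\int_0^T\frac{(T-\sigma)\sinh\sigma\cosh\sigma}{\sinh T\cosh T}\,d\sigma=\frac{1-\gamma}4 .
\end{equation}

To find the limit of $\Phi^2H$ inside, consider
\[
E=\Phi^2H+2a\Phi W-2\Phi'W' .
\]
It is continuous by (b). By (a) and the equation for $\Phi$,
\[
E'=K+\frac{4(d-1)}r\Phi'W'-\frac{2L}{r^2}\Phi'W .
\]
We have $E(\rho)\to2\kappa/\rho$. In the shell, $K$ and $\Phi'W$ are bounded, so (\ref{lim2}) gives
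\[
\rho E(\rho')\to e_\infty:=2\kappa-(d-1)(1-\gamma).
\]
On the inner side of $\rho'$, both $a\Phi W$ and $\Phi'W'=(\Phi'/\Phi)\Phi W'$ tend to $0$. So $\Phi^2H\to e_\infty/\rho$ there. With (\ref{lim1}), we conclude that
\begin{equation}\label{AB}
\rho^2A\to L(1+\gamma)-m\,e_\infty,\qquad(2m+d)B\to(2m+1)\gamma+d-1-2\kappa .
\end{equation}

\medskip\noindent{\it Step 3: the case $m=0$.} Here $K\equiv0$ and $Z=\Phi/\Phi(\rho')$, so $A=0$ for all $\alpha_1,\alpha_2$. Take $T=1$. Since $2\kappa(0^+)=2d-4\le d-1$, the limit of $B$ in (\ref{AB}) is positive for all small $\rho$. Fix such a $\rho$, and fix $k$ so large that $B>0$.

Keep $\rho$ and $\rho'$, and move $(\alpha_1,\alpha_2)$ along the segment from $(1/k,k^2)$ to $(a_0,a_0)$. At the end of the segment $H\equiv0$, and $B$ is the Wronskian $\Phi W'-\Phi'W$ at $\rho'$. It is negative, because it is negative at $\rho$. By continuity, $B$ vanishes at some point of the segment.

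\medskip\noindent{\it Step 4: the case $m\ge1+1/l$.} Here $m\ge2$. Set
\[
\gamma_*=\frac{m+d-2}{m+2},\qquad\kappa_*=\frac{(2m+1)\gamma_*+d-1}2=m+d-2-\frac{(4-d)(m-1)}{2(m+2)} .
\]
Then (\ref{AB}) can be rewritten as
\begin{align*}
\rho^2A/m-(2m+d)B&\to(m+2)(\gamma_*-\gamma),\\
(2m+d)B&\to(2m+1)(\gamma-\gamma_*)+2(\kappa_*-\kappa).
\end{align*}
So a fixed invertible linear transform of $(\rho^2A,B)$ converges locally uniformly to $(\gamma(T)-\gamma_*,\ \kappa(\rho)-\kappa_*)$.

The function $\gamma$ decreases from $1$ to $0$, and $0<\gamma_*<1$. Also
\[
\kappa(1^-)=1/l\le m-1<\kappa_*<m+d-2=\kappa(0^+).
\]
Hence there is a compact rectangle in $(\rho,T)$ on which each component of the limit has strictly opposite signs on the corresponding pair of opposite sides. The same is true before the limit when $k$ is large. The Poincar\'e--Miranda theorem then gives a point of the rectangle where $A=B=0$.\qed

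\end{document}
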